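\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\renewcommand\theta{\vartheta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Theta constants and a multiplicative Subbarao theorem]{Higher level theta constants and a multiplicative Subbarao theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\ell$ be an odd prime and let $f=q^{-1}+\sum_{n\ge0}a(n)q^n$ be a weakly holomorphic modular form of level one with integer coefficients. We show that the integers $n$ with $\leg{-n}{\ell}=1$ and $\ell\nmid a(n)$ give both values of the Liouville function infinitely often. The same holds for every completely multiplicative function with values $\pm1$, apart from two obvious exceptions. The proof rests on a rigidity property, in characteristic $\ell$, of the theta constants attached to the Appell functions of $\ell$-power level.
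\end{abstract}
\maketitle

\section{Introduction and statement of results}
Let $p(n)$ be the partition function. Ramanujan's congruences
\begin{equation*}
p(5n+4)\equiv0\ (\mathrm{mod}\ 5),\qquad p(7n+5)\equiv0\ (\mathrm{mod}\ 7),\qquad p(11n+6)\equiv0\ (\mathrm{mod}\ 11)
\end{equation*}
led to the rank and the crank of a partition, and later to the Rank-Crank PDE of Atkin and Garvan \cite{AG}. Zwegers \cite{Zw} extended that equation to the Appell functions of every odd level $l$. His proof uses the theta constants
\begin{equation*}
\theta_{l,r}(\tau):=\sum_{n\in\Z}(-1)^nq^{\frac l2(n-1/2+r/l)^2},\qquad q=e^{2\pi i\tau}.
\end{equation*}
They vanish so strongly at the cusp that their Wronskian is a constant times a power of the Dedekind function $\eta$. We use a related extremal property of these functions to rule out congruences.

For arithmetic progressions, the model result of this kind is Subbarao's conjecture, proved by Ono \cite{On} and Radu \cite{Ra}: $p(n)$ takes both parities infinitely often on each progression. For square classes one has the following recent theorem.

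\begin{theorem}[Ono and Swaminathan \cite{OS}]\label{OS}
Let $D\equiv23\pmod{24}$ be positive and squarefree. Then $p\bigl((Dm^2+1)/24\bigr)$ takes both parities infinitely often as $m$ runs over the positive integers prime to $6$.
\end{theorem}

A completely multiplicative function $g$ with values $\pm1$ is constant on square classes. Theorem \ref{OS} therefore gives a multiplicative version of Subbarao's statement. For instance, $p(n)$ is odd infinitely often with either prescribed value of $\lambda(24n-1)$, where $\lambda$ is the Liouville function.

The proof of Theorem \ref{OS} lifts the coefficients in one square class to a new modular form. This is a feature of half-integral weight, and no such lift is known in integral weight modulo an odd prime $\ell$. For a form with a simple pole at the cusp, such as the modular invariant $j$, Serre \cite{Se} observed that the coefficients with $\leg{-n}{\ell}=-1$ are congruent to those of a holomorphic form, so Galois representations control them. His argument does not reach the coefficients with $\leg{-n}{\ell}=1$, which lie in the class of the pole. These are the subject of our main result.

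\begin{theorem}\label{main}
Let $\ell$ be an odd prime and let $f=q^{-1}+\sum_{n\ge0}a(n)q^n$ be a weakly holomorphic modular form on $\operatorname{SL}_2(\Z)$, of any even weight, with integer coefficients. Let $g$ be a completely multiplicative function with values $\pm1$ on the positive integers prime to $\ell$, other than $1$ and $\leg{\cdot}{\ell}$. Then for $\epsilon=\pm1$ and all sufficiently large $X$ we have
\begin{equation*}
\#\Bigl\{1\le n\le X\ :\ \leg{-n}{\ell}=1,\ \ g(n)=\epsilon,\ \ a(n)\not\equiv0\ (\mathrm{mod}\ \ell)\Bigr\}\ge X^{1/50}.
\end{equation*}
\end{theorem}

The two excluded functions are constant on the integers in question, so they have to be excluded.

To state the result behind Theorem \ref{main} we fix some notation. By a \emph{form modulo $\ell$} we mean a weakly holomorphic modular form of level one over $\F_\ell$, in the sense of Katz. We identify it with its $q$-expansion $F=\sum F[n]q^n$. Multiplication by the Hasse invariant raises the weight by $\ell-1$ and does not change the expansion. For a power $M$ of $\ell$ put
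\begin{equation*}
F_{c,M}:=\sum_{n\equiv c\ (\mathrm{mod}\ M)}F[n]q^n .
\end{equation*}
Call an integer or a residue class $c$ \emph{admissible} if $\leg{2c}{\ell}=1$. Let $N>1$ be an even power of $\ell$, put $\Delta=\eta^{24}$, and let
\begin{equation*}
P:=\Delta^{-(N-1)/8}=\frac{\eta(\tau)^3}{\eta(N\tau)^3}\qquad\text{in }\F_\ell((q)).
\end{equation*}
The weight of $P$ is $-3(N-1)/2$, which is divisible by $\ell-1$. By Jacobi's identity $\eta^3=\sum_{t>0}\leg{-4}{t}t\,q^{t^2/8}$, every exponent occurring in $P$ is admissible.

Suppose that $\ell\mid M\mid N$. The congruence $8c\equiv t^2\pmod M$ matches the admissible classes $c$ modulo $M$ bijectively with the odd integers $0<t<M$ prime to $\ell$. Jacobi's identity also gives
\begin{equation}\label{Pc}
P_{c,M}=\leg{-4}{t}t\ \frac{\theta_{M,(M-t)/2}(M\tau)}{\eta(N\tau)^3},\qquad\ord P_{c,M}=\frac{t^2-N}{8},
\end{equation}
where $\ord$ denotes the least exponent. We measure how much earlier another form starts in these classes by its \emph{deficiency}
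\begin{equation*}
\df(F):=\sum_{\substack{c\ (\mathrm{mod}\ N)\\ c\text{ admissible}}}\max\bigl(0,\ \ord P_{c,N}-\ord F_{c,N}\bigr).
\end{equation*}

\begin{theorem}\label{rigid}
Let $F$ be a form modulo $\ell$ of weight at most $N$. There is a power $M$ of $\ell$ with $\ell\mid M\mid N$ and
\begin{equation*}
M\le\ell^2\left(3+\frac{24\df(F)}{N^2}\right),
\end{equation*}
such that for admissible $c$ the quotient $F_{c,N}/P_{c,N}$ depends only on $c$ modulo $M$.
\end{theorem}

If the pole of $F$ has order $O(N)$, the trivial estimate is $\df(F)=O(N^3)$. The theorem turns any substantial saving over this estimate into an exact periodicity.

\begin{remark}
Our results fall short of the main open problems in this area. They do not decide Newman's conjecture for $p(n)$ modulo $3$. They do not improve Wang's lower bound \cite{Wa}, of order $X^{3/4}/(\log X\log\log X)$, for each parity of $p(n)$. Unlike Theorem \ref{OS}, Theorem \ref{main} does not reach individual square classes, and its proof needs the pole of $f$ to be simple. We have not optimized the exponent $1/50$.
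\end{remark}

\begin{remark}
Multiplication by an $\ell$-power of an eta function was used to count non-zero coefficients by Bella\"iche, Green and Soundararajan \cite{BGS}. The device of expanding a theta multiple of a modular function in Hecke translates, which we use in \eqref{expand}, appears modulo $2$ in \cite{Wa}. The geometric facts in section 3 are due to Igusa and Katz.
\end{remark}

Section 2 deduces Theorem \ref{main} from Theorem \ref{rigid}, which is proved in section 3. Section 4 contains examples.

\section{Proof of Theorem \ref{main}}
Let $k$ be the weight of $f$. Let $\mathcal E$ be the set of positive integers satisfying the three conditions in the theorem, and let $E(X)$ count its elements up to $X$. In this section $N$ is a large even power of $\ell$, and implied constants may depend on $f$, $g$ and $\ell$. The idea is that if $\mathcal E$ is small, then twisting by $g$ nearly preserves the span of the Hecke translates of $f$. We apply this twist to a multiple of $P$.

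For $m\ge1$ prime to $\ell$, let $f_m$ be the reduction of $m^{1-k}T_mf$ modulo $\ell$. It has weight $k$ and principal part $q^{-m}$, and
\begin{equation}\label{hecke}
f_m[x]=\sum_{d\mid(m,x)}(m/d)^{1-k}\,a(mx/d^2)\qquad(x\ge1).
\end{equation}
Fix an even $k_0\le0$ with $k_0\equiv k\pmod{\ell-1}$. For a form $\phi$ modulo $\ell$ of weight $k_0$ put
\begin{equation*}
G:=P\phi^N=P(q)\,\phi(q^N).
\end{equation*}
Its weight $k_0N-3(N-1)/2$ is congruent to $k$ modulo $\ell-1$, and is at most $k$ for large $N$. So we may regard $G$ as a form of weight $k$. All its exponents are admissible, and in particular prime to $\ell$. Hence
\begin{equation*}
\phi\longmapsto G-\sum_{m\ge1}G[-m]f_m
\end{equation*}
is an $\F_\ell$-linear map into the finite-dimensional space of holomorphic forms modulo $\ell$ of weight $k$.

Every sufficiently large integer is the order of the pole of a form of weight $k_0$. Fix finitely many such forms, more than the dimension of that space, whose pole orders are distinct triangular numbers. A non-zero combination $\phi$ of them lies in the kernel. After scaling we have
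\begin{equation}\label{expand}
G=\sum_{m\ge1}G[-m]f_m,\qquad\phi=q^{-T}+\cdots,\qquad T=\frac{y^2-1}8,
\end{equation}
where $y$ is odd, positive and bounded independently of $N$. Put $s:=y\sqrt N$, which is an odd multiple of $\ell$. If the admissible class $c$ modulo $N$ corresponds to $t$, then \eqref{Pc} gives
\begin{equation}\label{Gc}
G_{c,N}=P_{c,N}\,\phi(q^N),\qquad\ord G_{c,N}=\frac{t^2-s^2}8 .
\end{equation}
Let $\mathcal M$ be the set of $m\ge1$ with $G[-m]\ne0$. Each exponent of $G$ has the form $(t^2-N)/8+Ni$ with $t$ odd and $i\ge-T$. So $\mathcal M$ has $O(\sqrt N)$ elements, each of size $O(N)$.

Now define a form of weight $k$ by
\begin{equation*}
F:=-\epsilon\sum_{m\in\mathcal M}g(m)\,G[-m]\,f_m .
\end{equation*}
For $x<0$ we have $F[x]=\pm G[x]$. Call an admissible integer $1\le x\le N^2$ \emph{bad} if $mx/d^2\in\mathcal E$ for some $m\in\mathcal M$ and some $d\mid(m,x)$. We claim that
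\begin{equation}\label{twist}
F[x]=g(x)\,G[x]\qquad\text{if $1\le x\le N^2$ is admissible and not bad.}
\end{equation}
Indeed, $-m$ and $x$ are both admissible, so each $n=mx/d^2$ in \eqref{hecke} satisfies $\leg{-n}{\ell}=1$. If $a(n)\not\equiv0\pmod\ell$, then $n\notin\mathcal E$ forces $g(m)g(x)=g(n)=-\epsilon$. Thus $-\epsilon g(m)f_m[x]=g(x)f_m[x]$ for every $m\in\mathcal M$, and \eqref{twist} follows from \eqref{expand}.

Let $B$ be the number of bad integers, and choose a constant $C_0$ with $mx\le C_0N^3$ for all $m\in\mathcal M$ and $x\le N^2$. A bad integer is determined by $m$, the divisor $d$ of $m$, and the element $mx/d^2$ of $\mathcal E$. The divisor bound therefore gives $B\le N^{1/2+o(1)}E(C_0N^3)$.

We shall prove that
\begin{equation}\label{goal}
E(C_0N^3)>N^{1/16}
\end{equation}
for all large $N$. Consecutive values of $N$ have ratio $\ell^2$, so \eqref{goal} implies $E(X)\gg X^{1/48}$ and hence the theorem. Suppose that \eqref{goal} fails for a large $N$. Then
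\begin{equation*}
B\le N^{1/2+1/15}=N^{17/30}.
\end{equation*}

Consider an admissible class $c$ modulo $N$ which contains no bad integer. By \eqref{Gc} and \eqref{twist} we have $\ord F_{c,N}=\ord G_{c,N}$, so this class contributes $TN$ to the deficiency. If moreover $t>s$, then
\begin{equation}\label{lead}
\frac{F_{c,N}}{P_{c,N}}=g\left(\frac{t^2-s^2}8\right)q^{-TN}+\text{higher terms}.
\end{equation}
There are at most $B$ other admissible classes. Each contributes $O(N^2)$, because the pole of $F$ has order $O(N)$. Hence $\df(F)\ll(B+1)N^2$. By Theorem \ref{rigid}, the quotient $F_{c,N}/P_{c,N}$ depends only on $c$ modulo some power $M\ll N^{17/30}$ of $\ell$.

Let $d_0$ be the least power of $\ell$ which is at least $\max(M,N^{17/30})$. It is divisible by $M$ and by $\sqrt N$. Write $t=2u+s$, so that
\begin{equation*}
g\left(\frac{t^2-s^2}8\right)=g(2)\,g(u)\,g(u+s).
\end{equation*}
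The class of $u$ modulo $d_0$ determines the class of $c$ modulo $M$. Since $1\ne-1$ in $\F_\ell$, equation \eqref{lead} yields a function $h$ of period $d_0$, with values $\pm1$, such that
\begin{equation*}
g(u)\,g(u+s)=h(u)
\end{equation*}
for all but at most $B$ of the integers $1\le u<(N-s)/2$ prime to $\ell$.

Put $e:=d_0/\sqrt N\ll N^{1/15}$. Then $es=yd_0$ is a period of $h$. Therefore
\begin{equation*}
g(u)\,g(u+2yd_0)=\prod_{i=0}^{2e-1}g(u+is)\,g(u+is+s)=\Biggl(\prod_{i=0}^{e-1}h(u+is)\Biggr)^2=1
\end{equation*}
for all but $2eB\ll N^{19/30}$ of the positive integers $u\le N/3$ prime to $\ell$. Let $\nu$ be the largest divisor of $2y$ prime to $\ell$. We restrict to the multiples of $\nu$ and cancel $g(\nu)$. This gives $g(u+d)=g(u)$ for all but $O(N^{19/30})$ of the $u\le N/(3\nu)$ prime to $\ell$, where $d=2yd_0/\nu$ is a power of $\ell$. That contradicts the next lemma, and so proves \eqref{goal} and the theorem.

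\begin{lemma}\label{mult}
Let $g$ be as in Theorem \ref{main}, let $C\ge2$, and let $N$ be sufficiently large. If $d$ is a power of $\ell$ with $N^{17/30}\le d\le CN^{17/30}$, then $g(u+d)\ne g(u)$ for more than $CN^{19/30}$ of the positive integers $u\le N/C$ prime to $\ell$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{mult}]
There is a positive integer $w$ with $\leg w\ell=1$ and $g(w)=-1$, since otherwise $g$ would factor through the Legendre symbol.

Assume that the conclusion is false, and call $u$ exceptional if $g(u+d)\ne g(u)$. Put $\delta:=1/(400C^2)$ and $H:=\delta N^{14/15}$. The interval $[N/(2C),N/C]$ contains at least $N^{1/15}/(3C\delta)$ disjoint closed intervals of length $H$. One of them, say $I=[Z,Z+H]$, contains at most $3C^2\delta d$ exceptional integers. If a unit class $c$ modulo $d$ contains none of these, then $g$ takes a single value $\Phi(c)$ on its intersection with $I$. On the remaining unit classes put $\Phi(c):=1$.

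Let $U:=H/(8d)\asymp N^{11/30}$, and let $\mathcal A$ be the set of integers prime to $\ell$ in $[U,U(1+H/N)]$. This interval has length $\asymp N^{3/10}$. Each unit class has a representative $n\in[Z/U,Z/U+d)$, and then $\alpha n\in I$ for every $\alpha\in\mathcal A$. Since $g(\alpha n)=g(\alpha)g(n)$, it follows that for $\alpha,\beta\in\mathcal A$ we have
\begin{equation}\label{dil}
\Phi(\alpha\beta^{-1}c)=g(\alpha)\,g(\beta)\,\Phi(c)
\end{equation}
for all but at most $6C^2\delta d$ unit classes $c$.

Next we show that every unit $z$ modulo $d$ is a product of $18$ quotients $\alpha\beta^{-1}$ with $\alpha,\beta\in\mathcal A$. The number of such representations is
\begin{equation*}
\frac1{\varphi(d)}\sum_{\chi\ (\mathrm{mod}\ d)}\overline{\chi(z)}\ \Bigl|\sum_{\alpha\in\mathcal A}\chi(\alpha)\Bigr|^{36}.
\end{equation*}
The principal character contributes $\gg N^{324/30}$ to the sum. By the P\'olya--Vinogradov inequality the other characters together contribute
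\begin{equation*}
\ll d\,(\sqrt d\log d)^{36}\ll N^{323/30}(\log N)^{36}.
\end{equation*}
So the number of representations is positive.

The interval defining $\mathcal A$ is much longer than $\sqrt U$. Hence $\mathcal A$ contains elements $\alpha_0=wx_1^2$ and $\beta_0=x_2^2$ with integers $x_1,x_2$. Their quotient is a square modulo $\ell$, and thus modulo $d$. So there are $\alpha_i,\beta_i\in\mathcal A$ with
\begin{equation*}
\alpha_0\beta_0^{-1}\prod_{i=1}^{18}\bigl(\alpha_i\beta_i^{-1}\bigr)^2\equiv1\pmod d.
\end{equation*}
Applying \eqref{dil} to these $37$ quotients in turn gives $\Phi(c)=g(w)\Phi(c)=-\Phi(c)$ for all but at most $222C^2\delta d$ unit classes. This is impossible, because $222C^2\delta d<2d/3\le\varphi(d)$.
\end{proof}

\section{Proof of Theorem \ref{rigid}}
We work over $\overline{\F}_\ell$, and write $N=\ell^a$ and $\partial=q\frac d{dq}$. For $b\ge1$ let $I_b$ be the complete Igusa curve of level $\ell^b$ and $K_b$ its function field. Let $V_b\subset K_b$ be the ring of functions which are regular away from the cusps and the supersingular points. Let $Y_b$ be the Igusa curve of level $\ell^b$ over $X_1(4)$; it maps to $I_b$ with degree $12$. We use the following facts, for which see \cite{Ig} and \cite[12.6--12.9]{KM}.

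\begin{enumerate}
\item[(I1)] The curves $I_b$ and $Y_b$ are irreducible. The diamond operators $\langle\gamma\rangle$ make $I_b$ a Galois cover of the $j$-line with group $(\Z/\ell^b\Z)^\times/\{\pm1\}$. They permute the cusps simply transitively, and $q$ is a local parameter at one of the cusps.
\item[(I2)] The cover $Y_b\to X_1(4)$ has group $(\Z/\ell^b\Z)^\times$ and is totally ramified over each supersingular point. Let $v_b$ be the normalized valuation above such a point, and $\pi$ a uniformizer. If $\ell^i$ exactly divides $\gamma-1$ and $0\le i<b$, then $v_b(\langle\gamma\rangle\pi-\pi)=\ell^{2i}$.
\item[(I3)] The Hasse invariant has a canonical $(\ell-1)$-st root $\omega$ on $Y_1$, with simple zeros at the supersingular points. A form $F$ of weight $k$ gives the function $F/\omega^k\in V_1$, which has the same $q$-expansion and which we again call $F$. Thus $\langle\gamma\rangle F=\gamma^kF$ and $v_1(F)\ge-k$.
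\end{enumerate}

Under the Kodaira--Spencer isomorphism, $dq/q$ corresponds to $\omega^2$. By (I2) the different of $Y_b\to X_1(4)$ has valuation $\ell^{2b-1}-2\ell^{b-1}$, so $v_b(dq/q)=\ell^{2b-1}$. We obtain the two estimates
\begin{align}
v_b(\partial z)&\ge v_b(z)-\ell^{2b-1}-1&&(z\in K_b),\label{loss}\\
v_{b+1}(\langle\gamma\rangle z-z)&\ge v_{b+1}(z)+\ell^{2b}-1&&(z\in K_{b+1},\ \gamma\equiv1\ (\mathrm{mod}\ \ell^b)).\label{gain}
\end{align}

We also need Katz's ring $\mathbf V$ of generalized $\ell$-adic modular functions of level one \cite[Chapter V]{Ka}. Its reduction modulo $\ell$ is, after extension of scalars, the union of the $V_b$. Its $q$-expansion map is injective with torsion-free cokernel. It is stable under $\partial$, and $\langle\gamma\rangle\partial=\gamma^2\partial\langle\gamma\rangle$.

It follows that $Q(\partial)$ preserves $\mathbf V$ for every integer-valued polynomial $Q$. For $M=\ell^b$ the polynomial $\binom{x-c-1}{M-1}$ reduces modulo $\ell$ to the indicator function of $x\equiv c\pmod M$. Hence, for a form $F$ of weight $k$,
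\begin{equation}\label{diamond}
F_{c,M}\in V_b,\qquad\langle\gamma\rangle F_{c,M}=\gamma^kF_{\gamma^{-2}c,M}.
\end{equation}

We apply this first to $P$. By the triple product identity,
\begin{equation*}
\prod_{\substack{1\le r<M/2\\ \ell\nmid r}}\theta_{M,r}(\tau)=\eta(M\tau)^{\varphi(M)/2}\,\frac{\eta(\tau)}{\eta(\ell\tau)}.
\end{equation*}
Together with \eqref{Pc} and the congruence $\eta(\ell\tau)\equiv\eta(\tau)^\ell$, this shows that for $\ell\mid M\mid N$
\begin{equation}\label{norm}
\prod_{\substack{c\ (\mathrm{mod}\ M)\\ c\text{ admissible}}}P_{c,M}=\kappa\,\Delta^{\mu/24},\qquad\mu=\frac{\varphi(M)}2(M^2-3N)-M(\ell-1),
\end{equation}
with $\kappa\in\F_\ell^\times$. Here $24\mid\mu$, since the left side has integral exponents. As $\Delta$ is a unit of $V_1$, each factor $P_{c,M}$ is a unit of $V_b$. The factors are Galois conjugate, so by total ramification they have the same valuation at each supersingular point. Taking $M=\ell$ and using $v_1(\Delta)=-12$, we find
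\begin{equation}\label{v1}
v_1(P_{c,\ell})=\frac{3N-\ell^2}2+\ell\le2N.
\end{equation}

Now let $F$ be as in the theorem and fix an admissible integer $c$. For $M=\ell^b$ with $1\le b\le a$, the function $F_{c,M}/P_{c,M}\in V_b$ has an expansion in powers of $q^M$. Since $q$ is a local parameter, this function is an $M$-th power in $K_b$. So we can write
\begin{equation}\label{defR}
F_{c,M}=P_{c,M}\,R_b^{\,M},\qquad R_b\in V_b.
\end{equation}
The following lemma says that $R_a$ has only small poles at the supersingular points.

\begin{lemma}\label{lem}
At every supersingular point we have $v_a(R_a)\ge-2N$.
\end{lemma}

Granting this, put $R:=R_a$. By \eqref{diamond}, the expansions of $R^N$ at the $\varphi(N)/2$ cusps of $I_a$ are non-zero constant multiples of the quotients $F_{c',N}/P_{c',N}$, one for each admissible class $c'$. So the poles of $R$ at the cusps of $I_a$ have total order $\df(F)/N$.

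Let $b\ge1$ be minimal with $R\in K_b$, and put $M:=\ell^b$. The operators $\langle\gamma\rangle$ with $\gamma\equiv1\pmod M$ fix $R$ and all its conjugates. Squaring is an automorphism of $1+M\Z_\ell$, so \eqref{diamond} shows that $F_{c',N}/P_{c',N}$ depends only on $c'$ modulo $M$.

It remains to bound $M$, and we may assume that $b\ge2$. The covers $I_a\to I_b$ and $Y_a\to Y_b$ have degree $N/M$. Viewed on $Y_b$, the function $R$ therefore has poles of total order $12M\df(F)/N^2$ at the cusps, and it satisfies $v_b(R)\ge-2M$.

By minimality there is a $\gamma\equiv1\pmod{M/\ell}$ with $z:=\langle\gamma\rangle R-R\ne0$. The poles of $z$ at the cusps of $Y_b$ have total order at most $24M\df(F)/N^2$. It has no other poles outside the supersingular points. At every supersingular point, \eqref{gain} gives
\begin{equation*}
v_b(z)\ge(M/\ell)^2-1-2M.
\end{equation*}
If this lower bound is positive, then $z$ has poles only at the cusps, and we compare the number of its zeros with the number of its poles. In either case we get
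\begin{equation*}
(M/\ell)^2-1-2M\le\frac{24M\df(F)}{N^2}.
\end{equation*}
Dividing by $M$ gives the bound in the theorem.

\begin{proof}[Proof of Lemma \ref{lem}]
We have $F_{c,\ell}=\bigl(1-(\partial-c)^{\ell-1}\bigr)F$. By (I3) and \eqref{loss}, $v_1(F_{c,\ell})\ge-N-\ell^2\ge-2N$. With \eqref{v1} this gives
\begin{equation*}
v_1(R_1)\ge-\frac{4N}\ell\ge-\frac{4N}3 .
\end{equation*}
Since $\ell(a-1)\le N/3$, it suffices to prove that
\begin{equation}\label{step}
v_{b+1}(R_{b+1})\ge v_b(R_b)-\ell\qquad(1\le b<a).
\end{equation}

Put $M=\ell^b$. For $i\in\F_\ell$, the part of $R_b$ with exponents congruent to $i$ modulo $\ell$ is
\begin{equation*}
\bigl(1-(\partial-i)^{\ell-1}\bigr)R_b=\sum_{n=0}^{\ell-1}Q_n(i)\,\partial^nR_b,
\end{equation*}
where $Q_n\in\F_\ell[x]$ has degree at most $\ell-1-n$. The coefficients of $R_b$ lie in $\F_\ell$, so $R_b^M=R_b(q^M)$. Extracting from \eqref{defR} the exponents congruent to $c$ modulo $\ell M$, we obtain
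\begin{equation}\label{extract}
F_{c,\ell M}=\sum_{i\in\F_\ell}P_{c-iM,\ell M}\Biggl(\sum_{n=0}^{\ell-1}Q_n(i)\,\partial^nR_b\Biggr)^M.
\end{equation}

Choose $\gamma\equiv1\pmod M$ with $\gamma^{-2}c\equiv c-M\pmod{\ell M}$, and write $\sigma$ for the automorphism $\langle\gamma\rangle$ of $K_{b+1}$. It has order $\ell$ and fixes $K_b$. The quotient $P_{c,\ell M}/P_{c,M}$ is a non-zero series in $q^M$, so it equals $W^M$ for some $W\in K_{b+1}^\times$. By \eqref{diamond} we then have $P_{c-iM,\ell M}/P_{c,M}=(\sigma^iW)^M$. Dividing \eqref{extract} by $P_{c,M}$ and taking $M$-th roots yields
\begin{equation}\label{rec}
W\,R_{b+1}^{\,\ell}=\sum_{n=0}^{\ell-1}\Biggl(\sum_{i\in\F_\ell}Q_n(i)\,\sigma^iW\Biggr)\partial^nR_b .
\end{equation}

A polynomial of degree less than $\ell-1$ sums to zero over $\F_\ell$. So $\sum_iQ_n(i)\binom im=0$ for $0\le m<n$. This says that $\sum_iQ_n(i)\sigma^i$ is divisible by $(\sigma-1)^n$ in $\F_\ell[\sigma]$. By \eqref{gain}, the inner sum in \eqref{rec} therefore has valuation at least
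\begin{equation*}
v_{b+1}(W)+n(\ell^{2b}-1).
\end{equation*}
On $K_b$ we have $v_{b+1}=\ell v_b$, so \eqref{loss} gives
\begin{equation*}
v_{b+1}(\partial^nR_b)\ge\ell\,v_b(R_b)-n(\ell^{2b}+\ell).
\end{equation*}
When we add these two bounds, the terms $n\ell^{2b}$ cancel. Since $n\le\ell-1$, we conclude from \eqref{rec} that
\begin{equation*}
\ell\,v_{b+1}(R_{b+1})\ge\ell\,v_b(R_b)-(\ell-1)(\ell+1),
\end{equation*}
which implies \eqref{step}.
\end{proof}

\section{Some examples}
Let $p_k(n)$ count the partitions of $n$ in $k$ colours. Then $1/\Delta=\sum_{n\ge0}p_{24}(n)q^{n-1}$. Theorem \ref{main} applies to $j$ and to $1/\Delta$ for every odd prime $\ell$.

For $\ell=3$ and $N=9$ we have
\begin{equation*}
P=\frac1\Delta\equiv\sum_{n\ge0}p_8(n)q^{3n-1}\pmod3,
\end{equation*}
and \eqref{Pc} becomes the dissection
\begin{equation*}
P\equiv\frac{\theta_{9,4}(9\tau)-\theta_{9,2}(9\tau)-\theta_{9,1}(9\tau)}{\eta(9\tau)^3}\equiv q^{-1}-q^2-q^5+q^{14}+\cdots\pmod3 .
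\end{equation*}
All exponents lie in the class of the pole. Theorem \ref{main} with $g=\lambda$ shows that each value of $\lambda(3n-1)$ is taken at infinitely many $n$ with $3\nmid p_8(n)$. The first positive such $n$ are $n=1$ for the value $-1$ and $n=5$ for the value $1$, with $p_8(1)=8$ and $p_8(5)=2464$.

For $\ell=5$ we have $1/\Delta\equiv\eta(\tau)/\eta(25\tau)$. Every exponent of this series is minus a square modulo $5$, and so
\begin{equation*}
p_{24}(n+1)\equiv0\pmod5\qquad\text{whenever }\leg n5=-1.
\end{equation*}
This is a congruence on a level set of a completely multiplicative function. By Theorem \ref{main} it has no analogue for any function $g$ with values $\pm1$, defined on the positive integers prime to $5$, other than $1$ and $\leg\cdot5$. This remains so if one allows finitely many exceptions.

Finally, Theorem \ref{main} has a consequence which does not mention $g$. Let $\Gamma$ be the group of positive rationals which are units at $\ell$ and squares modulo $\ell$, taken modulo rational squares. For any $n_0$, the products $n_1n_2$ with
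\begin{equation*}
n_i\ge n_0,\qquad\leg{-n_i}{\ell}=1,\qquad\ell\nmid a(n_i)
\end{equation*}
generate $\Gamma$. Otherwise they would lie in the kernel of a non-trivial character of the $\F_2$-vector space $\Gamma$. That character extends to a function $g$ as in Theorem \ref{main}, and $g$ would take the same value at all such $n_i$, contrary to the theorem.

\end{document}
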